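\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Holonomic sequences and Gauss congruences]{Holonomic sequences and Gauss
congruences: exponential growth and the subgroup counts of large groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The numbers of subgroups of index $n$ in a finitely generated group are the
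coefficients of the logarithmic derivative of a series counting permutation
representations. Whether they obey a linear recurrence with polynomial
coefficients can be decided by known methods when that series is holonomic. We
show that there is no such recurrence for any large group, and that for the
fundamental group of a closed surface or closed $3$-manifold there is one exactly
when the group is virtually cyclic. Underlying this are two general properties of
a holonomic integer sequence $u(n)$. If the residues of $u(pn)$ modulo large primes
$p$ are those of a fixed sequence, then the latter is holonomic, and if this
sequence is $u$ itself, then $u$ grows at most exponentially. Thus every holonomic
integer sequence satisfying the Gauss congruences generates a $G$-function, and no
divergent series in $1+x\Z[[x]]$ has a holonomic logarithmic derivative.
\end{abstract}

\maketitle

\section{Introduction}
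\subsection{Subgroup counting sequences}
In the theory of subgroup growth (see e.g.~\cite{LS03}) one associates with a
finitely generated group $G$ the number $s_n(G)$ of its subgroups of index $n$. When
$G$ is the fundamental group of a manifold, this is the number of connected
$n$-sheeted coverings with a base point. It is related to the actions of $G$ on $n$
points by the exponential formula (see e.g.~\cite[Exercise 5.13]{St99})
\begin{equation}\label{1.1}
\sum_{n\ge1}s_n(G)x^n=x\,\frac{H_G'(x)}{H_G(x)},\qquad
H_G(x):=\sum_{n\ge0}\frac{|\Hom(G,S_n)|}{n!}\,x^n.
\end{equation}
For example, the free group $F_r$ has $H_G(x)=\sum_n n!^{\,r-1}x^n$, and then
\eqref{1.1} is the nonlinear recurrence of Hall \cite{Ha49}.

A basic question about any counting sequence is whether it is P-recursive, or
holonomic, meaning that it satisfies a linear recurrence with polynomial
coefficients. An equivalent condition is that its generating series be D-finite,
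that is, a solution of a linear differential equation with polynomial coefficients
\cite[Ch.~6]{St99}. Negative answers are often hard to establish; see the survey
\cite{Pa18}. For $s_n(G)$ an answer is available when $H_G$ is itself D-finite, as
it is for free products of cyclic groups. Indeed, by the work of Harris and Sibuya
\cite{HS85} and of Singer \cite{Si86}, a series and its logarithmic derivative are
both D-finite only if the latter is algebraic, which is impossible for a divergent
series. Results of this kind for the numbers of free subgroups in free products of
cyclic groups have been obtained, using explicit differential equations, in
\cite{CK19,BCK22}.

Beyond this setting no differential equation is at hand. The first case is the
fundamental group $\Gamma_g$ of the closed orientable surface of genus $g\ge2$, for
which \cite{Me78}
\begin{equation}\label{1.2}
H_{\Gamma_g}(x)=\sum_{n\ge0}x^n\sum_{\lambda\vdash n}
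\Big(\frac{n!}{f^\lambda}\Big)^{2g-2},
\end{equation}
with $f^\lambda$ the degrees of the irreducible characters of $S_n$. It is shown in
\cite{MP02} that $s_n(\Gamma_g)\sim 2n\,n!^{\,2g-2}$, with an expansion in powers of
$1/n$. This is behaviour which a P-recursive sequence can have, so the usual
asymptotic obstructions \cite{FGS05} do not apply. For hyperbolic $3$-manifolds
there is in general not even a formula such as \eqref{1.2}. To our knowledge the
question has remained open in all these cases, including $g=2$. Our approach to it
is arithmetic, and so we next recall some results on congruences.

\subsection{Congruences for holonomic sequences}
An integer sequence is said to satisfy the Gauss congruences if
$u(p^rn)\equiv u(p^{r-1}n) \pmod{p^r}$ for all primes $p$ and all $n,r\ge1$. Examples
are the traces of powers of an integer matrix, the Ap\'ery numbers, and the numbers
of periodic points of a map; see e.g.~\cite{BGW21}. We will need only the case $r=1$,
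\begin{equation}\label{1.3}
u(pn)\equiv u(n)\pmod p .
\end{equation}

The sequences with this property have been studied within several subclasses of the
holonomic ones. Those obeying a recurrence with constant coefficients were
classified by Minton \cite{Mi14}. Coefficients of rational functions in several
variables are treated in \cite{BHS18}, algebraic generating series in \cite{DR22},
and constant terms of powers of Laurent polynomials in \cite{BSY23}. In each of these
subclasses the growth is at most exponential from the outset. On the other hand a
general P-recursive sequence can grow like a power of $n!$, and a general solution of
the Gauss congruences can grow arbitrarily fast. We know of no earlier result which
says whether factorial growth remains possible when both conditions are imposed.

It is useful to relax \eqref{1.3} to
\begin{equation}\label{1.4}
u(pn)\equiv A(n)\pmod p,\qquad p \text{ large depending on } n,
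\end{equation}
where $A$ is a second integer sequence, to be called the descendant of $u$.
Congruences of the form \eqref{1.4} are derived for constant term sequences in
\cite{BSY23}. The idea of excluding a recurrence by means of residues is due to
Garrabrant and Pak \cite{GP17}, who work with the fixed modulus $2$. Here the
modulus will tend to infinity.

The purpose of this paper is to determine what \eqref{1.3} and \eqref{1.4} imply for
an arbitrary P-recursive integer sequence, and with this to answer the question of
the previous subsection. We show in Proposition \ref{P3.5} that the descendant of a
P-recursive sequence is P-recursive, and in Proposition \ref{P3.6} that a
P-recursive sequence obeying \eqref{1.3} for infinitely many primes grows at most
exponentially. The descendant of $s_n(G)$ is identified in Lemma \ref{L4.2}. Recall
that $G$ is called large if a subgroup of finite index maps onto $F_2$. Proposition
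\ref{P4.3} states that $s_n(G)$ is not P-recursive for any finitely generated large
group. Proposition \ref{P4.4} completes this to a classification which covers all
closed manifolds of dimension two and three.

\section{Preliminary: Some facts about P-recursive sequences}
This section fixes the notation for the iterates of a recurrence, and gives a
criterion in terms of them for exponential growth. General references are
\cite[Ch.~6]{St99} and \cite{MS10}.

\begin{definition}
An integer sequence $(u(n))_{n\ge0}$ is P-recursive if there are polynomials
$P_0,\dots,P_d\in\Z[x]$ with $P_d\ne0$ such that
\begin{equation}\label{2.1}
\sum_{i=0}^dP_i(n)u(n+i)=0,\qquad n\ge0.
\end{equation}
The least possible $d$ is called the order of $u$.
\end{definition}

Neither the notion nor the order changes if complex coefficients are allowed (apply
a $\Q$-linear functional to them), or if \eqref{2.1} is permitted to fail for
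finitely many $n$ (multiply by a polynomial vanishing there). In particular the value
$u(0)$ is immaterial. Order zero means that $u$ is eventually zero. Everything to be
proved is trivial in that case, so we suppose that \eqref{2.1} has the least order
$d\ge1$, and we put
\begin{equation*}
P:=P_d,\qquad m:=\deg P,\qquad \Pi_j(x):=\prod_{t=0}^{j-1}P(x+t).
\end{equation*}

Let $\mathbf u(n)=(u(n),\dots,u(n+d-1))^\top$. Define row vectors
$C_j=(C_{j,0},\dots,C_{j,d-1})$ in $\Q(x)^d$ by taking $C_0,\dots,C_{d-1}$ to be the
standard basis, and
\begin{equation}\label{2.2}
P(x+j)\,C_{j+d}=-\sum_{i=0}^{d-1}P_i(x+j)\,C_{j+i},\qquad j\ge0.
\end{equation}

\begin{lemma}\label{L2.2}
The vector $R_j:=\Pi_jC_j$ lies in $\Z[x]^d$, and
\begin{equation}\label{2.3}
\Pi_j(n)\,u(n+j)=R_j(n)\,\mathbf u(n),\qquad n\ge0.
\end{equation}
Furthermore, if $b_0,\dots,b_J\in\Z[x]$ satisfy $\sum_jb_j(n)u(n+j)=0$ for all
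$n\ge1$, then $\sum_jb_jC_j=0$.
\end{lemma}

\begin{proof}
Put $\Pi_j'=\Pi_{\max(j-d+1,0)}$, which divides $\Pi_j$. It is enough to prove the
first assertion with $\Pi'_j$ in place of $\Pi_j$, and for $j<d$ this is immediate.
We have $\Pi'_{j+d}=\Pi_jP(x+j)$, while $\Pi'_{j+i}$ divides $\Pi_j$ for $i<d$. The
induction step thus follows on multiplying \eqref{2.2} by $\Pi_j$, and \eqref{2.1}
at $n+j$ by $\Pi_j(n)$.

For the second assertion, \eqref{2.3} shows that the polynomial vector
$T=\Pi_J\sum_jb_jC_j$ satisfies $T(n)\mathbf u(n)=0$ for $n\ge1$. If $T$ were nonzero
this would be a recurrence of order less than $d$.
\end{proof}

By the degree of a rational function we mean the degree of its numerator minus that
of its denominator, with $\deg0=-\infty$. The next result is a form of the classical
Newton polygon analysis of a recurrence (see e.g.~\cite[\S2]{MS10}).

\begin{proposition}\label{P2.3}
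Suppose the degrees of the $C_{j,l}$ are bounded above independently of $j$. Then
$\deg P_i\le\deg P_d$ for all $i$, and there is a constant $B$ with $|u(n)|\le B^n$
for $n\ge1$.
\end{proposition}

\begin{proof}
Write $r_i=-P_i/P$, and suppose that $\kappa:=\max_{i<d}\,(\deg r_i)/(d-i)$ is
positive. The limits $a_i=\lim_{x\to+\infty}x^{-\kappa(d-i)}r_i(x)$ are then finite and
not all zero. By \eqref{2.2} and induction the limits
\begin{equation*}
\gamma_{j,l}=\lim_{x\to+\infty}x^{-\kappa(j-l)}C_{j,l}(x)
\end{equation*}
exist. The vectors $\gamma_j=(\gamma_{j,l})_l$ are the standard basis for $j<d$, and
they satisfy
\begin{equation}\label{2.4}
\gamma_{j+d}=\sum_{i=0}^{d-1}a_i\gamma_{j+i},\qquad j\ge0.
\end{equation}
The bound on the degrees gives $\gamma_j=0$ for all large $j$. Let $i_0$ be the least
index with $a_{i_0}\ne0$. Solving \eqref{2.4} for $\gamma_{j+i_0}$ and working
downwards shows that $\gamma_j=0$ for all $j\ge i_0$. This is false for $j=i_0$. Hence
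$\deg r_i\le0$ for all $i$. The $r_i(n)$ are therefore bounded for large $n$, and the
estimate on $u$ follows from \eqref{2.1}.
\end{proof}

\section{The descendant of a P-recursive sequence}
Throughout this section $\cP$ is a fixed infinite set of primes, and the phrase
``for large $p$'' means for all but finitely many $p\in\cP$.

\begin{definition}
An integer sequence $(A(n))_{n\ge1}$ is the descendant of $u$ if, for each $n\ge1$,
one has $u(pn)\equiv A(n)\pmod p$ for large $p$.
\end{definition}

A descendant is unique when it exists. To study it we use the vectors $C_{pj}$, which
advance the recurrence by a multiple of $p$ steps. Their numerators and denominators
can have degree proportional to $p$. The point is that only boundedly many terms
remain after the substitution $x\mapsto px$ and reduction modulo $p$.

\subsection{Reduction of recurrences modulo a prime}
For nonzero $F\in\Z[x]$, let $p^{\nu(F)}$ be the largest power of $p$ dividing all
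coefficients of $F(px)$, and let
\begin{equation*}
F^\flat:=p^{-\nu(F)}F(px)\bmod p,
\end{equation*}
which is a nonzero element of $\F_p[x]$. By Gauss's lemma
$\nu(F_1F_2)=\nu(F_1)+\nu(F_2)$ and $(F_1F_2)^\flat=F_1^\flat F_2^\flat$. Thus $\nu$
extends to a valuation on $\Q(x)$, with $\nu(0)=\infty$. For a vector, $\nu$ denotes
the minimum over the entries.

\begin{lemma}\label{L3.2}
For every nonzero $F\in\Z[x]$,
\begin{equation}\label{3.1}
\deg F^\flat\le\nu(F).
\end{equation}
For large $p$ one has in addition, simultaneously for all $j\ge0$,
\begin{equation}\label{3.2}
\deg\Pi_{pj}^\flat=\nu(\Pi_{pj})\le jm.
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $x^k$ in $F(px)$ is divisible by $p^k$, which gives \eqref{3.1}.

Write $P=c\prod_aF_a$, where $c\in\Z$ and the $F_a\in\Z[x]$ are irreducible of
positive degree, repetitions being allowed. Suppose $p$ divides neither $c$ nor the
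leading coefficient or discriminant of any $F_a$. For $t\in\Z$,
\begin{equation*}
F_a(px+t)\equiv F_a(t)+pF_a'(t)x\pmod{p^2}.
\end{equation*}
If $p\nmid F_a(t)$, the factor $F_a(x+t)$ of $\Pi_{pj}$ contributes $0$ to both
$\nu(\Pi_{pj})$ and $\deg\Pi_{pj}^\flat$. If $p\mid F_a(t)$, then $p\nmid F_a'(t)$ and
it contributes $1$ to both. So both count the pairs $(a,t)$ with $0\le t<pj$ and
$p\mid F_a(t)$, of which there are at most $jm$.
\end{proof}

From now on $p$ is large enough for \eqref{3.2} to hold, and does not divide the
leading coefficient of $P$. An approximate linear relation between the $C_{pj}$ then
gives a recurrence modulo $p$ for the subsequence $u(pn)$.

\begin{lemma}\label{L3.3}
Let $c_0,\dots,c_J\in\Z[x]$ be not all zero. Put $w=\min_j\nu(c_j)$ and
$c_j^*=p^{-w}c_j(px)\bmod p$, and suppose that
\begin{equation}\label{3.3}
\nu\Big(\sum_{j=0}^Jc_jC_{pj}\Big)>w.
\end{equation}
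Then $\deg c_j^*\le w$ for all $j$. The polynomials $\beta_j=\Pi_{pJ}^\flat c_j^*$ are
not all zero, have degree at most $Jm+w$, and satisfy
\begin{equation}\label{3.4}
\sum_{j=0}^J\beta_j(n)\,u(p(n+j))=0\quad\text{in }\F_p,\qquad n\ge0.
\end{equation}
\end{lemma}

\begin{proof}
We have $c_j^*=c_j^\flat$ if $\nu(c_j)=w$, and $c_j^*=0$ otherwise. The statements on
degrees and nonvanishing therefore follow from Lemma \ref{L3.2}. The vector
$T=\Pi_{pJ}\sum_jc_jC_{pj}$ lies in $\Z[x]^d$, and by \eqref{2.3}
\begin{equation*}
\Pi_{pJ}(pn)\sum_{j=0}^Jc_j(pn)\,u(pn+pj)=T(pn)\,\mathbf u(pn).
\end{equation*}
According to \eqref{3.3} the right hand side is divisible by
$p^{\nu(\Pi_{pJ})+w+1}$. Dividing by $p^{\nu(\Pi_{pJ})+w}$ and reducing modulo $p$
gives \eqref{3.4}.
\end{proof}

Provided their size is bounded independently of $p$, such recurrences lift to
characteristic zero.

\begin{lemma}\label{L3.4}
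Let $A$ be the descendant of $u$, and fix $J$ and $D$. For large $p$, every tuple
$\beta_0,\dots,\beta_J\in\F_p[x]$ of degree at most $D$ satisfying \eqref{3.4} is the
reduction modulo $p$ of a tuple $b_0,\dots,b_J\in\Z[x]$ with
\begin{equation}\label{3.5}
\sum_{j=0}^Jb_j(n)A(n+j)=0,\qquad n\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Regard \eqref{3.5} as a system of linear equations for the $(J+1)(D+1)$ coefficients
of polynomials $b_j$ of degree at most $D$. For some $N$ the equations with $n\le N$
imply all the others. Let $M$ be the integer matrix of these $N$ equations. For large
$p$ we have $u(pk)\equiv A(k)$ for $1\le k\le N+J$, so that the coefficient vector of
$(\beta_j)$ is in the kernel of $M$ modulo $p$. Also, for large $p$ no nonzero entry of
the Smith normal form of $M$ is divisible by $p$. The kernel modulo $p$ is then the
reduction of the kernel over $\Z$.
\end{proof}

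\subsection{The recurrence for the descendant}
Any $d+1$ of the vectors $C_{pj}$ are linearly dependent, but the number $w$ attached
to such a dependence need not be bounded. We obtain a bound by choosing a suitable
minor. Put $\mu=\nu(\Pi_{pd})\le dm$ and
\begin{equation*}
V_j=\Pi_{pd}\,C_{pj}\in\Z[x]^d,\qquad 0\le j\le d.
\end{equation*}
For $1\le s\le d$ let $w_s$ be the least value of $\nu$ on the $s\times s$ minors of
the matrix with rows $V_0,\dots,V_{s-1}$, and set $w_0=0$, $w_{d+1}=\infty$. Let
$s=s(p)$ be the least index such that $w_{s+1}>w_s+\mu$. Then
\begin{equation}\label{3.6}
s\le d,\qquad w_s\le s\mu\le d^2m.
\end{equation}

\begin{proposition}\label{P3.5}
Let $u$ be a P-recursive integer sequence of order $d$ which has a descendant $A$.
Then $A$ is P-recursive, and for large $p$ its order is at most $s(p)\le d$.
\end{proposition}

\begin{proof}
Choose $s$ columns on which the minimum $w_s$ is attained. For $0\le j\le s$ let
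$(-1)^jc_j$ be the minor formed from these columns and the rows $V_0,\dots,V_s$ with
$V_j$ left out. Then $\nu(c_s)=w_s$, and so $w=\min_j\nu(c_j)\le w_s$.

By expansion along a column, each entry of $\sum_{j\le s}c_jV_j$ is either zero or, up
to sign, an $(s+1)\times(s+1)$ minor of the matrix with rows $V_0,\dots,V_s$. Hence
\begin{equation*}
\nu\Big(\sum_{j=0}^sc_jC_{pj}\Big)\ge w_{s+1}-\mu>w_s\ge w.
\end{equation*}
Lemma \ref{L3.3} with $J=s$ now provides a nontrivial relation \eqref{3.4}. By
\eqref{3.6} its degree is at most $D=(d+d^2)m$, which does not depend on $p$. For large
$p$ the conclusion of Lemma \ref{L3.4} holds for this $D$ and all $J\le d$, and it
gives a nontrivial recurrence \eqref{3.5} with $J=s$.
\end{proof}

\subsection{Sequences equal to their descendant}
When $A=u$ there is no loss of order in Proposition \ref{P3.5}. This forces the
vectors $C_{pj}$ to reproduce the $C_j$ modulo $p$, and \eqref{3.1} then bounds the
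degrees of the latter.

\begin{proposition}\label{P3.6}
Let $u$ be a P-recursive integer sequence. Suppose that for each $n\ge1$ the
congruence $u(pn)\equiv u(n)\pmod p$ holds for all but finitely many $p$ in a fixed
infinite set of primes. Then there is a constant $B$ such that $|u(n)|\le B^n$ for
$n\ge1$.
\end{proposition}

\begin{proof}
By Proposition \ref{P2.3} it suffices to show that
\begin{equation}\label{3.7}
\deg C_{j,i}\le d^2m\qquad\text{for all }j\ge d,\ 0\le i<d.
\end{equation}
We fix $j$, and take $p$ large depending on $j$.

The descendant of $u$ has order $d$, so Proposition \ref{P3.5} gives $s(p)=d$. Let
$\Delta$ be the determinant with rows $V_0,\dots,V_{d-1}$. Then $\nu(\Delta)=w_d$, and
by \eqref{3.6}
\begin{equation}\label{3.8}
\nu(\Delta)\le d^2m.
\end{equation}
In particular $\Delta\ne0$. Let $\Delta_i\in\Z[x]$ be the same determinant with $V_i$
replaced by $R_{pj}$. Cramer's rule reads $\Delta R_{pj}=\sum_{i<d}\Delta_iV_i$. That
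is, $\sum_{l=0}^jc_lC_{pl}=0$ with
\begin{equation*}
c_j=\Delta\,\Pi_{pj},\qquad c_i=-\Delta_i\,\Pi_{pd}\quad(0\le i<d),\qquad
c_l=0\quad(d\le l<j).
\end{equation*}

We apply Lemma \ref{L3.3} with $J=j$. By \eqref{3.2} and \eqref{3.8} we have
$w\le\nu(c_j)\le(d^2+j)m$. The polynomials $\beta_l=\Pi_{pj}^\flat c_l^*$ thus have
degree at most $(d^2+2j)m$, independently of $p$. By Lemma \ref{L3.4} they are the
reductions of polynomials $b_l\in\Z[x]$ with $\sum_lb_l(n)u(n+l)=0$ for $n\ge1$. Lemma
\ref{L2.2} then shows that $\sum_lb_lC_l=0$.

This identity can be reduced coefficientwise modulo $p$, since the denominators
$\Pi_l$ do not vanish modulo $p$. Write $\overline C_{j,i}\in\F_p(x)$ for the reduction
of $C_{j,i}$, and recall that $C_0,\dots,C_{d-1}$ is the standard basis. After
cancelling $\Pi_{pj}^\flat$ we obtain
\begin{equation}\label{3.9}
c_j^*\,\overline C_{j,i}=-c_i^*,\qquad 0\le i<d.
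\end{equation}
If $c_j^*$ were zero then by \eqref{3.9} all the $c_l^*$ would be zero, which they are
not. Hence $w=\nu(c_j)$ and $c_j^*=\Delta^\flat\Pi_{pj}^\flat$. The equality in
\eqref{3.2}, together with \eqref{3.8}, gives
\begin{equation*}
\deg c_j^*\ge\deg\Pi_{pj}^\flat=\nu(\Pi_{pj})=w-\nu(\Delta)\ge w-d^2m.
\end{equation*}
Since $\deg c_i^*\le w$, it follows from \eqref{3.9} that
$\deg\overline C_{j,i}\le d^2m$. For large $p$ the degrees of $\overline C_{j,i}$ and
$C_{j,i}$ agree, and so \eqref{3.7} holds.
\end{proof}

Thus the generating series of such a sequence is D-finite, has integer coefficients,
and converges near the origin. It is therefore a $G$-function in the sense of Siegel.
Proposition \ref{P3.6} can also be read as a statement about logarithmic derivatives.
In contrast to \cite{HS85,Si86}, no differential equation is assumed for the series
itself.

\begin{proposition}\label{P3.7}
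If $H\in1+x\Z[[x]]$ has radius of convergence zero, then $H'/H$ is not D-finite.
\end{proposition}

\begin{proof}
One can write $H=\prod_{k\ge1}(1-x^k)^{-a_k}$ with $a_k\in\Z$. Then
$xH'/H=\sum_{n\ge1}u(n)x^n$ with $u(n)=\sum_{k\mid n}ka_k$. A divisor of $pn$ which does
not divide $n$ is a multiple of $p$, so \eqref{1.3} holds for all $p$ and $n$. If
$H'/H$ were D-finite, Proposition \ref{P3.6} would imply that
$H=\exp\sum_nu(n)x^n/n$ converges near the origin.
\end{proof}

\subsubsection{Examples}
The following illustrate the scope of the above results.
\begin{enumerate}
\item Derangements. These numbers are P-recursive and grow like $n!$. From
$u(n)=nu(n-1)+(-1)^n$ we see that the descendant is $(-1)^n$. So the hypothesis of
Proposition \ref{P3.6} cannot be weakened to the existence of a nonzero descendant.

\item The Lucas property. If $u(0)=1$ and $u(pn+r)\equiv u(n)u(r)\pmod p$ for
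$0\le r<p$, then \eqref{1.3} holds. Hence a P-recursive integer sequence with this
property for infinitely many primes generates a $G$-function. The binomial
coefficients $\binom{2n}{n}$ show that exponential growth does occur.

\item Periodic points. Let $\phi$ be a map of a set to itself such that each iterate
$\phi^n$ has a finite number $u(n)$ of fixed points. Then $u(n)=\sum_{k\mid n}ka_k$,
where $a_k$ is the number of orbits of length $k$. So if $u$ is P-recursive, the zeta
function $\exp\sum_nu(n)x^n/n$ has a positive radius of convergence.
\end{enumerate}

\section{Subgroup counts}
In this section $G$ is a finitely generated group, and $\cP$ is the set of all primes.
There are finitely many subgroups of each index, and each has a finitely generated
abelianisation.

\subsection{The descendant of a subgroup count}
So as to treat torsion-free subgroups at the same time, we work with families of
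subgroups.

\begin{definition}
A set $\cF$ of subgroups of finite index in $G$ is admissible if it is closed under
conjugation and has the following property. For each subgroup $K$ of finite index and
all sufficiently large primes $p$, a normal subgroup of $K$ of index $p$ belongs to
$\cF$ if and only if $K$ does. We write $\cF^+$ for the set of members of $\cF$ with
infinite abelianisation, and $f(n)$, $f^+(n)$ for the numbers of members of $\cF$,
$\cF^+$ of index $n$.
\end{definition}

The set of all subgroups of finite index is admissible. In this case $f(n)=s_n(G)$,
and we write $f^+(n)=s_n^+(G)$. The set of torsion-free subgroups of finite index is
admissible too. Indeed, if it is nonempty then the elements of finite order in $G$
have bounded order, so for large $p$ those lying in $K$ belong to every normal
subgroup of $K$ of index $p$.

The next lemma is proved by a standard counting argument. Congruences for subgroup
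counts have a long history; see e.g.~\cite{Mu02}, and \cite{GRV12} for groups with
infinite abelianisation.

\begin{lemma}\label{L4.2}
Let $\cF$ be admissible. Then $f^+$ is the descendant of $f$, and $f^+$ is its own
descendant.
\end{lemma}

\begin{proof}
For $H\le G$ of index $pn$, let $k(H)$ be the number of subgroups of order $p$ in the
finite group $N_G(H)/H$. This is the number of subgroups $K$ of index $n$ in $G$ in
which $H$ is normal. If $p$ divides $|N_G(H)/H|$, then $k(H)\equiv1\pmod p$ by the
theorem of Frobenius on the number of subgroups of order $p$. Otherwise $k(H)=0$, and
the conjugacy class of $H$ has $pn/|N_G(H)/H|$ elements, which is a multiple of $p$.
Summing over the members of $\cF$ of index $pn$ therefore gives
\begin{equation}\label{4.1}
f(pn)\equiv\sum_Hk(H)=\sum_{[G:K]=n}\#\{H\in\cF:\ H\lhd K,\ [K:H]=p\}\pmod p.
\end{equation}
Fix $n$ and let $p$ be large. The term indexed by $K$ is zero unless $K\in\cF$. For
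$K\in\cF$ it equals $(p^r-1)/(p-1)$, where $r$ is the torsion-free rank of the
abelianisation of $K$. This is $0$ for $r=0$, and is congruent to $1$ for $r>0$. Hence
$f(pn)\equiv f^+(n)$.

If $K$ has infinite abelianisation then so do its subgroups of finite index. If not,
then for large $p$ it has no normal subgroup of index $p$. It follows that $\cF^+$ is
admissible. Since $(\cF^+)^+=\cF^+$, the second assertion is a case of the first.
\end{proof}

\subsection{Two examples}
Before coming to the general statement we check Lemma \ref{L4.2} against two known
sequences.

\subsubsection{The surface of genus two}
Every subgroup of finite index in $\Gamma_2$ has infinite abelianisation, and so
$s_n^+=s_n$. From \eqref{1.1} and \eqref{1.2} the first five values are
\begin{equation*}
1,\quad15,\quad220,\quad5275,\quad151086,
\end{equation*}
and indeed $s_p\equiv1\pmod p$ for $p=2,3,5$.

\subsubsection{The modular group}
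For $G=\mathrm{PSL}_2(\Z)$ the subgroups of index $1$ and $2$ have finite
abelianisation. Of the four subgroups of index $3$, three are isomorphic to
$\Z*\Z/2\Z$ and the fourth has finite abelianisation. Thus $s_1^+=s_2^+=0$ and
$s_3^+=3$. For $p=5$ this agrees with the values $s_5=5$, $s_{10}=265$ and
$s_{15}=5168$ (see e.g.~\cite{Ne76}). Here $s_n$ does not itself satisfy \eqref{1.3},
which is the reason that Proposition \ref{P3.5} is required in addition to
Proposition \ref{P3.6}.

\subsection{Recurrences for subgroup counts: General theorem}
Suppose that $\cF$ is admissible and that $f$ is P-recursive. By Lemma \ref{L4.2} and
Proposition \ref{P3.5}, the sequence $f^+$ is P-recursive. As it is its own
descendant, Proposition \ref{P3.6} applies to it. We conclude that
\begin{equation}\label{4.2}
f\text{ is P-recursive}\quad\Longrightarrow\quad f^+(n)\le B^n\ \text{ for some $B$ and
all }n\ge1.
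\end{equation}
For large groups this leads to the result announced in the Introduction.

\begin{proposition}\label{P4.3}
Let $G$ be a finitely generated large group. Then $s_n(G)$ is not P-recursive. If $G$
has a torsion-free subgroup of finite index, then the number of torsion-free
subgroups of index $n$ is not P-recursive either.
\end{proposition}

\begin{proof}
Let $K\le G$ have finite index $k$ and map onto $F_2$. For the second assertion we can
take $K$ torsion-free, because a subgroup of finite index in $F_2$ again maps onto
$F_2$. The number $s_n(F_2)$ is the number of pairs in $S_n^2$ generating a transitive
group, divided by $(n-1)!$. Counting only the pairs whose first member is an $n$-cycle
shows that $s_n(F_2)\ge n!$. The preimages in $K$ of these subgroups are distinct,
have index $kn$ in $G$, and have infinite abelianisation. Hence $f^+(kn)\ge n!$ for
both families, and the claim follows from \eqref{4.2}.
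\end{proof}

At the opposite end of the growth scale the descendant can be used more directly, and
a complete answer results.

\begin{proposition}\label{P4.4}
Let $G$ be a finitely generated group which is either large or virtually polycyclic.
Then $s_n(G)$ is P-recursive if and only if $G$ is finite or has an infinite cyclic
subgroup of finite index.
\end{proposition}

\begin{proof}
For finite $G$ the sequence is eventually zero. Suppose next that $G$ has an infinite
cyclic subgroup $Z=\langle t\rangle$ of finite index, which we may take to be normal.
A subgroup $H$ of finite index determines $Q=HZ/Z$ and $k=[Z:H\cap Z]$, and it has
index $k[G/Z:Q]$. Choose lifts $g_q\in G$ of the elements $q\in Q$, and write
\begin{equation*}
g_qg_{q'}=g_{qq'}t^{c(q,q')},\qquad tg_q=g_qt^{\epsilon(q)}.
\end{equation*}
The subgroups with given $Q$ and $k$ are the sets
$\bigcup_{q\in Q}g_qt^{z_q}\langle t^k\rangle$, where $z\in(\Z/k\Z)^Q$ solves
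\begin{equation*}
z_{qq'}\equiv c(q,q')+\epsilon(q')z_q+z_{q'}\pmod k,\qquad q,q'\in Q.
\end{equation*}
This is a fixed integer linear system. By the Smith normal form, its number of
solutions is for large $k$ a fixed power of $k$ times a periodic function of $k$.
Summing over $Q$ shows that $s_n(G)$ is eventually a quasi-polynomial, and so is
P-recursive.

For the converse we may assume, by Proposition \ref{P4.3}, that $G$ is infinite and
virtually polycyclic. Such a group is residually finite, has a subgroup $K$ of finite
index with a surjection $\pi:K\to\Z$, and has $s_n(G)$ bounded by a polynomial in $n$
\cite[Ch.~1]{Se83}, \cite[Ch.~5]{LS03}. Thus $\sum_ns_n(G)x^n$ has radius of
convergence $1$. By the P\'olya--Carlson theorem \cite{Ca21}, a series with integer
coefficients and radius of convergence $1$ either has the unit circle as a natural
boundary, or is a rational function whose poles are roots of unity. A D-finite
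function has only finitely many singularities. So if $s_n(G)$ is P-recursive, there
are an integer $L$ and polynomials $Y_\rho\in\Q[x]$ such that $s_n(G)=Y_\rho(n)$ for
large $n\equiv\rho\pmod L$.

Fix $n\equiv\rho\pmod L$. For large primes $p\equiv1\pmod L$ we then have
$s_{pn}(G)\equiv Y_\rho(0)\pmod p$. There are infinitely many such primes, so Lemma
\ref{L4.2} gives $s_n^+(G)=Y_\rho(0)$. In particular $s_n^+(G)$ is bounded.

Let $N=\ker\pi$, and suppose that $H_1,\dots,H_r$ are subgroups of finite index in $K$
with distinct intersections $H_i\cap N$. For $l\ge1$ the subgroup
$H_i\cap\pi^{-1}(l\,\pi(H_i))$ has index $l$ in $H_i$, has infinite abelianisation, and
meets $N$ in $H_i\cap N$. Hence $s_n^+(G)\ge r$ whenever $n$ is a common multiple of the
$[G:H_i]$. It follows that only finitely many intersections $H\cap N$ occur. Each has
finite index in $N$, and by residual finiteness their intersection is trivial. So $N$
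is finite, and $G$ has an infinite cyclic subgroup of finite index.
\end{proof}

\subsubsection{Several examples}
The alternative assumed in Proposition \ref{P4.4} is known to hold for many classes of
groups.
\begin{enumerate}
\item Surfaces. The group of a closed surface of negative Euler characteristic is
large, and those of the torus and the Klein bottle are polycyclic. So among closed
surfaces, the number of connected $n$-sheeted coverings with a base point is
P-recursive only for the sphere and the projective plane.

\item Fuchsian groups. A cocompact Fuchsian group contains some $\Gamma_g$, $g\ge2$,
with finite index, and so both parts of Proposition \ref{P4.3} apply. The
torsion-free subgroups of index $n$ in the $(2,3,7)$ triangle group correspond to the
rooted oriented maps, of any genus, with $n$ darts, triangular faces and vertices of
degree $7$. The number of these maps is therefore not P-recursive.

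\item Three-manifolds. It follows from geometrisation and the work of Agol
\cite{Ag13} that the group of a closed $3$-manifold is either large or virtually
polycyclic; see \cite{AFW15}. Hence its subgroup count is P-recursive exactly when
the manifold is finitely covered by $S^3$ or $S^2\times S^1$.

\item Groups given by presentations. A finitely generated Coxeter group is large or
virtually abelian \cite{MV00}, and so is covered by Proposition \ref{P4.4}. A group
having a finite presentation with at least two more generators than relators is large
\cite{BP78}, and so its subgroup count is not P-recursive.
\end{enumerate}

\section{Concluding remarks}
We have shown that passing to the descendant \eqref{1.4} preserves P-recursiveness,
and that the P-recursive sequences fixed by this operation grow at most
exponentially. Both facts come from the inequality \eqref{3.1}, which is an equality
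for the denominators of the iterated recurrence. No use is made of asymptotic
expansions, and it is for this reason that groups with no known formula for $s_n(G)$
can be treated.

Proposition \ref{P4.4} is not a classification for all finitely generated groups. The
criterion \eqref{4.2} gives no information when $s_n^+(G)$ grows at most exponentially.
In particular it gives none when every subgroup of finite index has finite
abelianisation, for then the descendant is zero. Nor do our arguments apply to the
number of conjugacy classes of subgroups, for which we know no analogue of Lemma
\ref{L4.2}.

There is also the question of whether the descendant of every P-recursive integer
sequence grows at most exponentially. The proof of Proposition \ref{P3.6} depends on
the order being preserved in order to obtain \eqref{3.8}, and we have not been able to
dispense with this.

\small
\begin{thebibliography}{99}

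\bibitem{Ag13}
I. Agol, \emph{The virtual Haken conjecture} (with an appendix by I. Agol, D. Groves
and J. Manning), Doc. Math., \textbf{18} (2013), 1045--1087.

\bibitem{AFW15}
M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, European
Mathematical Society, Z\"urich, 2015.

\bibitem{BP78}
B. Baumslag and S. J. Pride, \emph{Groups with two more generators than relators},
J. London Math. Soc., \textbf{17} (1978), 425--426.

\bibitem{BHS18}
F. Beukers, M. Houben and A. Straub, \emph{Gauss congruences for rational functions
in several variables}, Acta Arith., \textbf{184} (2018), 341--362.

\bibitem{BSY23}
A. Bostan, A. Straub and S. Yurkevich, \emph{On the representability of sequences as
constant terms}, arXiv:2212.10116, 2022.

\bibitem{BCK22}
R. Bottinelli, L. Ciobanu and A. Kolpakov, \emph{Three-dimensional maps and subgroup
growth}, Manuscripta Math., \textbf{168} (2022), 549--570.

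\bibitem{BGW21}
J. Byszewski, G. Graff and T. Ward, \emph{Dold sequences, periodic points, and
dynamics}, Bull. London Math. Soc., \textbf{53} (2021), 1263--1298.

\bibitem{Ca21}
F. Carlson, \emph{\"Uber Potenzreihen mit ganzzahligen Koeffizienten}, Math. Z.,
\textbf{9} (1921), 1--13.

\bibitem{CK19}
L. Ciobanu and A. Kolpakov, \emph{Free subgroups of free products and combinatorial
hypermaps}, Discrete Math., \textbf{342} (2019), 1415--1433.

\bibitem{DR22}
\'E. Delaygue and T. Rivoal, \emph{On Abel's problem and Gauss congruences},
arXiv:2209.03301, 2022.

\bibitem{FGS05}
P. Flajolet, S. Gerhold and B. Salvy, \emph{On the non-holonomic character of
logarithms, powers, and the $n$-th prime function}, arXiv:math/0501379, 2005.

\bibitem{GP17}
S. Garrabrant and I. Pak, \emph{Words in linear groups, random walks, automata and
P-recursiveness}, J. Comb. Algebra, \textbf{1} (2017), 127--144.

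\bibitem{GRV12}
C. Gordon and F. Rodriguez-Villegas, \emph{On the divisibility of
$\#\Hom(\Gamma,G)$ by $|G|$}, J. Algebra, \textbf{350} (2012), 300--307.

\bibitem{Ha49}
M. Hall, \emph{Subgroups of finite index in free groups}, Canad. J. Math.,
\textbf{1} (1949), 187--190.

\bibitem{HS85}
W. A. Harris and Y. Sibuya, \emph{The reciprocals of solutions of linear ordinary
differential equations}, Adv. Math., \textbf{58} (1985), 119--132.

\bibitem{LS03}
A. Lubotzky and D. Segal, \emph{Subgroup growth}, Birkh\"auser, Basel, 2003.

\bibitem{MV00}
G. A. Margulis and E. B. Vinberg, \emph{Some linear groups virtually having a free
quotient}, J. Lie Theory, \textbf{10} (2000), 171--180.

\bibitem{Me78}
A. D. Mednykh, \emph{Determination of the number of nonequivalent coverings over a
compact Riemann surface}, Soviet Math. Dokl., \textbf{19} (1978), 318--320.

\bibitem{MS10}
M. Mezzarobba and B. Salvy, \emph{Effective bounds for P-recursive sequences},
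arXiv:0904.2452, 2009.

\bibitem{Mi14}
G. T. Minton, \emph{Linear recurrence sequences satisfying congruence conditions},
Proc. Amer. Math. Soc., \textbf{142} (2014), 2337--2352.

\bibitem{Mu02}
T. W. M\"uller, \emph{Modular subgroup arithmetic and a theorem of Philip Hall},
Bull. London Math. Soc., \textbf{34} (2002), 587--598.

\bibitem{MP02}
T. W. M\"uller and J.-C. Puchta, \emph{Character theory of symmetric groups and
subgroup growth of surface groups}, J. London Math. Soc., \textbf{66} (2002),
623--640.

\bibitem{Ne76}
M. Newman, \emph{Asymptotic formulas related to free products of cyclic groups},
Math. Comp., \textbf{30} (1976), 838--846.

\bibitem{Pa18}
I. Pak, \emph{Complexity problems in enumerative combinatorics}, arXiv:1803.06636,
2018.

\bibitem{Se83}
D. Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.

\bibitem{Si86}
M. F. Singer, \emph{Algebraic relations among solutions of linear differential
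equations}, Trans. Amer. Math. Soc., \textbf{295} (1986), 753--763.

\bibitem{St99}
R. P. Stanley, \emph{Enumerative combinatorics, Vol.~2}, Cambridge University Press,
1999.

\end{thebibliography}

\end{document}
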